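\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\bs{\mathbf{s}}
\def\bn{\mathbf{n}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1}}.\ }

\title[Escape speeds of BRWs on hyperbolic groups]{Regular and irregular escape speeds of branching random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a symmetric branching random walk with finitely supported steps on a
nonelementary hyperbolic group, in the transient regime, critical point included.
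We compute, almost surely and for all $\alpha\le\beta$ at once, the Hausdorff
dimension of the set $\Lambda_r(\alpha,\beta)$ of boundary points reached by
trajectories with lower speed $\alpha$ and upper speed $\beta$. The offspring law
only needs a finite mean.

Lai, Ma and Wang treated nearest-neighbor walks on free groups under an
exponential moment assumption. They found the dimension when $\alpha=\beta$, and
when a pressure comparison condition holds. We show that this condition is
necessary for their formula, that it fails on the free group of rank two, and that
in general the multifractal spectrum does not determine the dimension of
$\Lambda_r(\alpha,\beta)$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Gamma$ be a nonelementary hyperbolic group with identity $e$, and let
$|\cdot|$ be the word length of a finite symmetric generating set. A branching
random walk (BRW) on $\Gamma$ has two ingredients:
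\begin{enumerate}[(i)]
\item a Galton--Watson tree $\T$ whose offspring law has mean $r\in(1,\infty)$;
\item independent steps attached to the edges of $\T$, with a symmetric, finitely
supported law $\mu$ whose support generates $\Gamma$.
\end{enumerate}
The position $V(u)$ of a particle $u\in\T$ is the ordered product of the steps
between the root and $u$. We assume nothing else about the offspring law.
``Almost surely'' will mean almost surely on the event that $\T$ is infinite.

Let $(Z_n)$ be the $\mu$-random walk, $p_n(x,y)$ its transition probabilities and
$R^{-1}<1$ its spectral radius. The BRW is transient exactly when $r\le R$
\cite{BP94,GM06}. In that regime, along every ray $t=(t_n)\in\partial\T$ the
positions $V(t_n)$ converge to a point $V(t)\in\partial\Gamma$ (see
\S\ref{sec:ladder}), and $\Lambda_r:=V(\partial\T)$ is the \emph{limit set}. For
$0\le\alpha\le\beta$, put
\[
E_r(\alpha,\beta):=\Bigl\{t\in\partial\T:\ \liminf_{n\to\infty}\frac{|V(t_n)|}{n}=\alpha,\
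\limsup_{n\to\infty}\frac{|V(t_n)|}{n}=\beta\Bigr\},
\]
and let $\Lambda_r(\alpha,\beta):=V(E_r(\alpha,\beta))$ and
$\Lambda_r(\alpha):=\Lambda_r(\alpha,\alpha)$. We give $\partial\Gamma$ a visual
metric comparable to $e^{-\mathsf v(\omega|\omega')}$, where $(\cdot|\cdot)$ is
the Gromov product, and write $\dim:=\mathsf v\dim_{\mathrm H}$ for its subsets.
For the usual metric on the boundary of a free group, $\mathsf v=1$. The boundary
$\partial\T$ carries the metric $e^{-|t\wedge t'|}$.

These sets were introduced by Lai, Ma and Wang \cite{LMW}. They studied
nearest-neighbor walks on free groups, with an offspring law that has no atom at
$0$ and has an exponential moment. In that setting they computed the spectrum
$h_r(\alpha)=\dim\Lambda_r(\alpha)$ and proved
\begin{equation}\label{eq:LMW}
\min\{h_r(\alpha),h_r(\beta)\}\le\dim\Lambda_r(\alpha,\beta)\le h_r(\alpha).
\end{equation}
They showed that the lower bound is sharp under a pressure comparison condition,
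which isotropic walks satisfy. They asked for the spectrum on a general hyperbolic
group \cite[Question 1]{LMW}. They also asked for the true value of
$\dim\Lambda_r(\alpha,\beta)$, whether it can exceed the lower bound, and whether
the spectrum determines it \cite[Question 2]{LMW}. We answer both questions.

For $s,s'\le\ln R$, let $G_s(x,y):=\sum_n e^{sn}p_n(x,y)$ and define two pressures,
\[
P(s):=\limsup_{m\to\infty}\frac1m\ln\sum_{|x|=m}G_s(e,x),\qquad
Q(s,s'):=\limsup_{m\to\infty}\frac1m\ln\sum_{|x|=m}G_s(e,x)G_{s'}(x,e).
\]
By Lemma~\ref{lem:cone}, the large deviation rate function of $|Z_n|/n$ is
\[
L^*(q):=\sup_{s\le\ln R}\{s-qP(s)\},\qquad q\ge0 .
\]
Set $I(r):=\{q\ge0:L^*(q)\le\ln r\}$. This is a compact interval, and it contains
$0$ only when $r\ge R$. Set
\begin{equation}\label{eq:h}
h_r(q):=\frac{\ln r-L^*(q)}{q}=\inf_{s\le\ln R}\Bigl\{P(s)+\frac{\ln r-s}{q}\Bigr\}
\quad(q>0),\qquad h_R(0):=P(\ln R).
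\end{equation}

\begin{theorem}\label{thm:regular}
Let $r\in(1,R]$. Almost surely, for all $\alpha\ge0$ at once, $\Lambda_r(\alpha)$
is nonempty exactly when $\alpha\in I(r)$, and then
$\dim\Lambda_r(\alpha)=h_r(\alpha)$. Moreover
\[
\dim\Lambda_r=P(\ln r)=\max_{I(r)}h_r .
\]
The maximum is attained at a single speed $\alpha(r)$, which equals
$1/P'(\ln r)>0$ if $r<R$ and equals $0$ if $r=R$.
\end{theorem}

The irregular sets involve the second pressure. For $\kappa,\lambda\ge0$, write
$s'=\ln r-\kappa\alpha$ and $s=s'-\lambda\beta$. Call $(\kappa,\lambda)$
\emph{admissible} if $Q(s,s')+\lambda<0$. With $\inf\emptyset=\infty$, define
\begin{equation}\label{eq:D}
D_r(\alpha,\beta):=\inf\bigl\{P(s)+\kappa+\lambda:\ (\kappa,\lambda)\text{ admissible}\bigr\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\in(1,R]$. Almost surely, for all $0\le\alpha\le\beta$ at once,
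$\Lambda_r(\alpha,\beta)$ is nonempty exactly when $[\alpha,\beta]\subset I(r)$,
and then
\[
\dim\Lambda_r(\alpha,\beta)=\min\{h_r(\alpha),\,D_r(\alpha,\beta)\}.
\]
\end{theorem}

Since $\beta(\kappa+\lambda)\ge\ln r-s$, formula \eqref{eq:h} gives
\begin{equation}\label{eq:Dh}
D_r(\alpha,\beta)\ge h_r(\beta).
\end{equation}
So Theorem~\ref{thm:main} contains \eqref{eq:LMW} and the formula for
$\dim\Lambda_r(\alpha)$.

On free groups we can say exactly when the lower bound in \eqref{eq:LMW} is sharp.
There $P$ is smooth, and we put
\[
\Psi_r(s):=Q(s,\ln r)+(\ln r-s)P'(s),\qquad s<\ln r .
\]
The pressure comparison condition (PC) of \cite{LMW} is the inequality
$\Psi_R\le0$. Its necessity was suggested in \cite{LMW}, as was the existence of
counterexamples.

\begin{theorem}\label{thm:free}
Let $\Gamma$ be a free group with standard generators $a_1^{\pm1},a_2^{\pm1},\dots$.
Suppose that $\mu$ is supported on these generators and possibly $e$.
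\begin{enumerate}[(i)]
\item Let $r\in(1,R]$. The identity
$\dim\Lambda_r(\alpha,\beta)=\min\{h_r(\alpha),h_r(\beta)\}$ holds for all
$[\alpha,\beta]\subset I(r)$ if and only if $\Psi_r\le0$. It holds for all
$r\in(1,R]$ if and only if \textup{(PC)} holds.
\item Suppose that the rank is two and $\mu(a_2)\le\mu(a_1)/550$. Then
\textup{(PC)} fails. For every $r\le R$ close enough to $R$, there are
$\alpha<\beta$ in $I(r)$ with
\[
h_r(\beta)<\dim\Lambda_r(\alpha,\beta)<h_r(\alpha).
\]
\end{enumerate}
\end{theorem}

The second pressure cannot be eliminated from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:example}
There are a transient BRW on a virtually free group and two generating sets, both
containing the support of $\mu$, with the following property. The two word lengths
give the same $L^*$, hence the same $I(r)$ and $h_r$, but different values of
$\dim\Lambda_r(\alpha,\beta)$ for some $\alpha<\beta$.
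\end{theorem}

The proof of Theorem~\ref{thm:main} also settles \cite[Question 3]{LMW} for
hyperbolic groups, in both the transient and the recurrent regime.

\begin{theorem}\label{thm:tree}
Let $r\in(1,\infty)$. Almost surely, for all $0\le\alpha\le\beta$ at once,
$E_r(\alpha,\beta)$ is nonempty exactly when $[\alpha,\beta]\subset I(r)$, and then
$\dim_{\mathrm H}E_r(\alpha,\beta)=\ln r-\max\{L^*(\alpha),L^*(\beta)\}$.
\end{theorem}

\subsection{Related work}
The dimension of the whole limit set was found by Hueter and Lalley \cite{HL00} on
regular trees and by Candellero, Gilch and M\"uller \cite{CGM12} on free products.
On hyperbolic groups, the identity $\dim\Lambda_r=P(\ln r)$ is due to Sidoravicius,
Wang and Xiang \cite{SWX23} for $r<R$, and to Dussaule, Wang and Yang \cite{DWY}
for $r=R$. Attia and Barral \cite{AB14} studied rays with prescribed accumulation
points for BRWs in $\mathbb R^d$. Large deviations for $|Z_n|$ were obtained by
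Lalley \cite{Lal93} on free groups and by Boulanger, Mathieu, Sert and Sisto
\cite{BMSS} on hyperbolic spaces. Recent work treats the extreme speeds of BRWs on
free products \cite{KKKS} and the empirical limit measure of hyperbolic branching
Brownian motion \cite{Gel}. To our knowledge, \cite{LMW} is the only earlier
study of the dimensions of the sets $\Lambda_r(\alpha,\beta)$.

\subsection{Overview of the proofs}
A trajectory can reach the ratio $|V(t_n)|/n\approx\beta$ at the tip of a long
excursion which it later retraces. The excursion leaves no trace in the limit
point, and its cost is measured by $Q$. In \eqref{eq:D}, $\lambda$ is a Lagrange
multiplier for reaching the ratio $\beta$ at the tip, and $\kappa$ is a multiplier
for returning before the ratio falls below $\alpha$.

\smallskip\noindent\underline{Upper bounds.}
An estimate of Gou\"ezel \cite{Gou14} shows that a trajectory which leaves a large
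ball can only come back near its exit point. This replaces the tree structure. We
then bound the first moment of a sum over triples of particles: the start, the tip
and the end of an excursion. Covering at last visits and accounting for the erased
part of the path are ideas from \cite[\S3.2]{LMW}.

\smallskip\noindent\underline{Lower bounds.}
We concatenate pieces of path inside a semigroup on which word length is almost
additive. Inserting bounded elements to obtain almost additivity is a known
device; see \cite[Lemmas 2.4 and 2.5]{Gou14} and \cite{BMSS}. The exponents that
can be realized form convex cones, and a separation argument produces an excursion
that matches \eqref{eq:D}. A second moment estimate shows that enough particles
perform it. We handle all $(\alpha,\beta)$ together by keeping only particles that
will succeed at the next stage, which adapts the fecund skeleton of
\cite[\S5]{LMW}. We need only a success probability that is bounded below, so the
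offspring law can be truncated and no moment assumption is required.

\medskip\noindent\textbf{Notation convention.}
We write $\ell:=\max\{|x|:\mu(x)>0\}$. The generation of $u\in\T$ is $|u|$, and
$u_n$ is its ancestor in generation $n$. Constants $c,C>0$ may change from line to
line.

\section{Preliminaries}

\subsection{Hyperbolic groups}
We refer to \cite{GH90} for background. The Gromov product
$(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$ satisfies $(x|xy)=|x|-(x^{-1}|y)$. It is
extended to $\partial\Gamma$ by taking the supremum of lower limits. Fix an integer
$\delta\ge1$ such that
\begin{equation}\label{eq:hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad\text{for }x,y,z\in\Gamma\cup\partial\Gamma .
\end{equation}
For $z\in\Gamma\cup\partial\Gamma$, the set $\{x:|x|=m,\ (x|z)\ge m-c\}$ has
diameter at most $2c+2\delta$. Hence
\begin{equation}\label{eq:few}
\#\{x:|x|=m,\ (x|z)\ge m-c\}\ \text{ is bounded in terms of $c$ alone.}
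\end{equation}

\begin{lemma}\label{lem:semigroup}
There are a subsemigroup $\Gamma^+\subset\Gamma$, a finite set
$\mathcal B\subset\Gamma$ and an integer $c_0$ such that:
\begin{enumerate}[(i)]
\item $(x^{-1}|y)\le c_0$ for all $x,y\in\Gamma^+$, so that
$|xy|\ge|x|+|y|-2c_0$ and $(x|xy)\ge|x|-c_0$;
\item for each $x\in\Gamma$ there are $f,f'\in\mathcal B$ with $fxf'\in\Gamma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of an element $\gamma$ of infinite order form a quasi-geodesic, so
$(\gamma^{-N}|\gamma^N)\le c_1$ for some integer $c_1$ and all $N$. By
\cite[Lemma 2.4]{Gou14}, there is $c_2$ such that any $x,y\in\Gamma$ admit $f$ with
$|f|\le c_2$ and $|xfy|\ge|x|+|y|$. Put $c_0=c_1+4\delta$, and fix $g=\gamma^N$
with $|g|>c_2+2c_0$. Let $\Gamma^+$ be the semigroup generated by
\[
\mathcal C:=\{x:\ (x|g)\ge|g|-c_2,\ (x^{-1}|g^{-1})\ge|g|-c_2\}.
\]
Given $x$, two uses of the cited lemma give $|f|,|f'|\le c_2$ with
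$|gfxf'g|\ge2|g|+|x|$. Then $gfxf'g\in\mathcal C$, which proves (ii).

Elements of $\mathcal C$ have length greater than $2c_0$. For $x,y\in\mathcal C$,
apply \eqref{eq:hyp} along $g^{-1},x^{-1},y,g$ to get
$(x^{-1}|y)\le c_1+2\delta$. We claim that a product $y=x_1\cdots x_K$ of elements
of $\mathcal C$ satisfies $(y|x_1)\ge|x_1|-c_1-3\delta$. By induction,
$y'=x_2\cdots x_K$ has $(y'|x_2)>c_1+5\delta$. So \eqref{eq:hyp} along
$x_1^{-1},y',x_2$ gives $(x_1^{-1}|y')\le c_1+3\delta$, which is the claim. The
same bound holds for $(y^{-1}|x_K^{-1})$. Now let $x,y\in\Gamma^+$, with $x_*$ the
last factor of $x$ and $y_*$ the first factor of $y$. Applying \eqref{eq:hyp} along
$x_*^{-1},x^{-1},y,y_*$ gives $(x^{-1}|y)\le c_1+4\delta$.
\end{proof}

\subsection{Green functions and pressures}
By symmetry, $p_n(x,y)\le R^{-n}$. Also $G_{\ln R}$ is finite
\cite[Theorem 7.8]{W00}. We use the elementary inequalities
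\begin{equation}\label{eq:harnack}
G_s(e,x)G_s(e,y)\le G_s(e,e)G_s(e,xy),\qquad
G_s(e,fxf')\ge C^{-|f|-|f'|}G_s(e,x).
\end{equation}
The second is Harnack's inequality, and its constant is locally bounded in
$s\le\ln R$.

To treat $P_1:=P$ and $P_2:=Q$ together, let $j\in\{1,2\}$ and
$\bs\in(-\infty,\ln R]^j$, and put
$H_m(\bs):=\sum_{|x|=m}\prod_{i\le j}G_{s_i}(e,x)$. The function $P_j$ is
nondecreasing, it is convex by H\"older's inequality, and it is finite by
\eqref{eq:harnack}.

Let $X_m:=\{x\in\Gamma^+:\bigl||x|-m\bigr|\le2\max_{f\in\mathcal B}|f|\}$. By
Lemma~\ref{lem:semigroup}(ii) and \eqref{eq:harnack},
\begin{equation}\label{eq:Xm}
\sum_{x\in X_m}\prod_{i\le j}G_{s_i}(e,x)\ge cH_m(\bs).
\end{equation}

\begin{lemma}\label{lem:pressure}
We have $H_m(\bs)\le Ce^{mP_j(\bs)}$, with $C$ locally bounded on
$(-\infty,\ln R]^j$. Moreover $P_j(\bs-\epsilon\mathbf 1)\to P_j(\bs)$ as
$\epsilon\downarrow0$. In particular, $P$ is continuous on $(-\infty,\ln R]$.
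\end{lemma}

\begin{proof}
A product $z$ of $K$ elements of $X_m$ has length within $CK$ of $Km$. Its first
factor $x$ satisfies $(x|z)\ge|x|-c_0$. So by \eqref{eq:few} and induction, $z$ has
at most $C^K$ such factorizations. With \eqref{eq:harnack} and \eqref{eq:Xm}, this
gives
\[
(cH_m(\bs))^K\le\sum_{|m'-Km|\le CK}H_{m'}(\bs).
\]
For $m>C$, take $K$-th roots and let $K\to\infty$ to obtain the bound. For $m\le C$
it is trivial. Apply the bound at $\bs-\epsilon\mathbf 1$ and let
$\epsilon\downarrow0$ with $m$ fixed. Monotone convergence gives
$H_m(\bs)\le C\exp\{m\lim_{\epsilon\downarrow 0}P_j(\bs-\epsilon\mathbf 1)\}$,
which proves the second assertion.
\end{proof}

\subsection{Large deviations for paths and loops}
For integers $m\ge0$ and $\bn\in\mathbb N_0^j$, let
\[
W(m,\bn):=\sum_{|x|=m}\prod_{i\le j}p_{n_i}(e,x),
\]
and let $W^+(m,\bn)$ be the same sum restricted to $x\in\Gamma^+$. Thus
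$W(m,n)=\P(|Z_n|=m)$, and
\begin{equation}\label{eq:loop}
W(m,n,n')=\P(|Z_n|=m,\ Z_{n+n'}=e)\le R^{-n-n'}.
\end{equation}
Also $H_m(\bs)=\sum_{\bn}e^{\langle\bs,\bn\rangle}W(m,\bn)$. The
Chapman--Kolmogorov equation and Lemma~\ref{lem:semigroup}(i) give
\begin{equation}\label{eq:super}
\prod_{l=1}^KW^+(m_l,\bn_l)\le\sum_{i=0}^{2c_0K}W^+\Bigl(\sum_lm_l-i,\ \sum_l\bn_l\Bigr).
\end{equation}

Let $(m,\bn,\eta)\in[0,\infty)^{1+j}\times\mathbb R$. An
\emph{$\epsilon$-approximation at scale $N$} of this vector is an integer vector
$(m',\bn')$ with
\[
\|(m',\bn')-N(m,\bn)\|_\infty\le\epsilon N\qquad\text{and}\qquad
\ln W(m',\bn')\ge N(\eta-\epsilon).
\]
Let $\K_j$ be the set of vectors that have, for each $\epsilon>0$,
$\epsilon$-approximations at arbitrarily large scales.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[(i)]
\item $\K_j$ is a closed convex cone. Each of its elements has
$\epsilon$-approximations at all large scales, with $W^+$ in place of $W$.
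\item Let $\bs\in\mathbb R^j$. The inequality
$\eta+\langle\bs,\bn\rangle\le\theta m$ holds on $\K_j$ if and only if all
$s_i\le\ln R$ and $P_j(\bs)\le\theta$.
\item For $q\ge0$, we have $(q,1,\eta)\in\K_1$ if and only if $\eta\le-L^*(q)$.
The function $L^*$ is the rate function of $|Z_n|/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is clear that $\K_j$ is a closed cone. For each $f\in\mathcal B$, fix a path
of the walk from $e$ to $f$. Attach these paths at both ends as in
Lemma~\ref{lem:semigroup}(ii), and apply the pigeonhole principle to
$(f,f',|fxf'|)$. This shows that every integer vector $(m,\bn)$ is within distance
$C$ of some $(m',\bn')$ with $W^+(m',\bn')\ge cW(m,\bn)$. So $W^+$ may replace $W$
in the definition of $\K_j$.

Take an $\epsilon$-approximation at a scale $N_0\ge2c_0/\epsilon$. Apply
\eqref{eq:super} to $K=\lfloor N/N_0\rfloor$ copies of it, and keep the largest
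term on the right. For large $N$, this is a $3\epsilon$-approximation at scale $N$.
Finally, \eqref{eq:super} with $K=2$, applied to approximations at a common scale,
shows that $\K_j$ is closed under addition.

(ii) The ``if'' part follows from
$e^{\langle\bs,\bn\rangle}W(m,\bn)\le H_m(\bs)\le Ce^{mP_j(\bs)}$. Conversely,
assume the inequality on $\K_j$ and fix $\epsilon>0$. All but finitely many integer
vectors satisfy
\[
\ln W(m,\bn)+\langle\bs,\bn\rangle-\theta m\le\epsilon(m+\|\bn\|_1).
\]
Otherwise, dividing by $m+\|\bn\|_1$ and passing to a subsequence would give an
element of $\K_j$ that violates the inequality. Hence
\[
\sum_{m,\bn}e^{-(\theta+2\epsilon)m+\langle\bs-2\epsilon\mathbf 1,\bn\rangle}W(m,\bn)<\infty .
\]
The terms with $m=0$ force $s_i-2\epsilon\le\ln R$, and the whole sum gives
$P_j(\bs-2\epsilon\mathbf 1)\le\theta+2\epsilon$. Let $\epsilon\downarrow0$ and use
Lemma~\ref{lem:pressure}.

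(iii) By (i), $\K_1$ is an intersection of half-spaces
$\{\tau\eta+sn\le\theta m\}$. Here $\tau\ge0$, because $(0,0,-1)\in\K_1$. Since
$\eta\le0$ on $\K_1$, we may increase $\tau$ slightly, so half-spaces with $\tau=1$
suffice. The first assertion now follows from (ii). By definition,
$(q,1,\eta)\in\K_1$ also means that
\[
\eta\le\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac1n\ln
\P\bigl(\bigl||Z_n|-qn\bigr|\le\epsilon n\bigr).
\]
By \cite[Theorem 1.1]{BMSS}, $|Z_n|/n$ satisfies a large deviation principle whose
rate function vanishes at the drift. The right side above is minus that rate
function at $q$.
\end{proof}

We record some consequences. The function $L^*$ is convex and lower semicontinuous,
and it is infinite on $(\ell,\infty)$. It equals $\ln R$ at $0$ and vanishes at the
drift $q_0$, so $q_0>0$. Hence $L^*$ is continuous on the compact interval $I(r)$,
and
\begin{equation}\label{eq:dense}
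\{q>0:L^*(q)<\ln r\}\ \text{ is dense in }I(r).
\end{equation}
For $r\le R$, the function $h_r$ is continuous on $I(r)$. Only the case $r=R$,
$q=0$ needs an argument. By \eqref{eq:h}, $h_R\le P(\ln R)$. On the other hand, a
supporting line of $P$ at $s_0<\ln R$ shows that $h_R(q)\ge P(s_0)$ for small $q$.
Finally, $\{q>0:h_r(q)>d\}=\{q>0:L^*(q)+dq<\ln r\}$ is an interval for every $d$.

\subsection{The maximizing speed}

\begin{proposition}\label{prop:speed}
The function $P$ is differentiable on $(0,\ln R)$. For $r\in(1,R]$, the maximum of
$h_r$ on $I(r)$ is $P(\ln r)$, and it is attained only at the speed $\alpha(r)$ of
Theorem~\ref{thm:regular}.
\end{proposition}

\begin{proof}
Ancona's inequality \cite[Theorem 2.3]{Gou14} says that
$G_s(x,z)\le CG_s(x,y)G_s(y,z)$ when $y$ lies on a geodesic from $x$ to $z$,
uniformly in $s\in[0,\ln R]$. As in \cite{SWX23}, it gives
$H_{m+m'}(s)\le CH_m(s)H_{m'}(s)$, and hence $H_m(s)\ge ce^{mP(s)}$. With
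\eqref{eq:Xm} and Lemma~\ref{lem:pressure}, we get
\begin{equation}\label{eq:pure}
\sum_{x\in X_m}G_s(e,x)\asymp e^{mP(s)}\qquad\text{uniformly in }s\in[0,\ln R].
\end{equation}

Fix $s\in(0,\ln R)$, and let $P'_-\le P'_+$ be the one-sided derivatives at $s$.
Let $\mathsf g_x$ be the measure on $\mathbb N_0$ with weights $e^{sn}p_n(e,x)$.
Define $\mathsf f_x$ in the same way from the first passage probabilities. Then
$\mathsf f_x*\mathsf g_y\le\mathsf g_{xy}$. Put
\[
\mathsf F_m:=e^{-mP(s)}\sum_{x\in X_m}\mathsf f_x,\qquad
\mathsf G_m:=e^{-mP(s)}\sum_{x\in X_m}\mathsf g_x .
\]
The generating function of the first passage time to $x$ is $G_s(e,x)/G_s(e,e)$. So
\eqref{eq:pure} at $s+K/m$ shows that, for each fixed $K\ge0$ and all large $m$,
\[
c\le\int e^{K(n/m-P'_+)}\,\mathsf F_m(\mathrm dn)\le C,
\]
with $c,C$ independent of $K$. By the upper bounds at $0$ and $2K$, the region
$|n/m-P'_+|>\epsilon$ contributes at most $2Ce^{-K\epsilon}$. Choose $K$ with
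$2Ce^{-K\epsilon}=c/2$. Then $\mathsf F_m(|n/m-P'_+|\le\epsilon)\ge c'$ for large
$m$, where $c'>0$ does not depend on $\epsilon$. Using $s-K/m$, we likewise get
$\mathsf G_m(|n/m-P'_-|\le\epsilon)\ge c'$.

Let $\zeta\in(0,1)$ and $m_1=\lfloor\zeta m\rfloor$. By \eqref{eq:few},
\[
\mathsf F_{m_1}*\mathsf G_{m-m_1}\le Ce^{-mP(s)}\sum_{||z|-m|\le C}\mathsf g_z .
\]
The measure on the right does not depend on $\zeta$ and has bounded total mass. For
large $m$, it gives mass at least $c'^2$ to the set where $n/m$ is within
$2\epsilon$ of $\zeta P'_++(1-\zeta)P'_-$. If $P'_-<P'_+$, arbitrarily many of
these sets can be made disjoint, a contradiction. So $P$ is differentiable at $s$.

We have $P'\ge1/\ell$, because a path from $e$ to $x$ has at least $|x|/\ell$
steps. By \eqref{eq:h}, $h_r\le P(\ln r)$, with equality at $q>0$ exactly when
$s=\ln r$ attains the infimum. For $r<R$, this means $q=1/P'(\ln r)$. This speed
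lies in $I(r)$ because $P(\ln r)\ge h_r(q_0)>0$. For $r=R$, it happens for no
$q>0$, since $P(\ln R)-P(s)\asymp\sqrt{\ln R-s}$ as $s\uparrow\ln R$
\cite[Theorem 1.1]{SWX23}.
\end{proof}

\section{Proof of the Upper Bound}

\subsection{Upper bound for $E_r(\alpha,\beta)$}\label{sec:upE}
Let $r>1$. Almost surely, for all $s\le\ln R$ and $\theta>P(s)$,
\begin{equation}\label{eq:sum1}
\sum_{u\in\T}e^{(s-\ln r)|u|-\theta|V(u)|}<\infty .
\end{equation}
Indeed, by the many-to-one formula the expectation is
$\sum_me^{-\theta m}H_m(s)<\infty$. Countably many pairs $(s,\theta)$ suffice, by
monotonicity and the continuity of $P$.

Suppose that $q$ is a limit point of $|V(t_n)|/n$ for some ray $t$. The terms of
\eqref{eq:sum1} are bounded, so $s-\theta q\le\ln r$ for all such $s,\theta$. Thus
$q\in I(r)$. This proves that $E_r(\alpha,\beta)$ is empty unless
$[\alpha,\beta]\subset I(r)$.

Next let $q\in I(r)$ and $d>\ln r-L^*(q)$. Choose $s$ and $\theta>P(s)$ with
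$d>\ln r-s+\theta q$. By \eqref{eq:sum1}, the sum of $e^{-d|u|}$ over particles with
$|V(u)|/|u|$ close enough to $q$ is finite. The cylinders of these particles cover
infinitely often each ray that has $q$ as a limit point. Taking $q=\alpha$ and
$q=\beta$ gives the upper bound in Theorem~\ref{thm:tree}.

\subsection{Trajectories outside a ball}\label{sec:ladder}
For the rest of this section, $r\le R$. The expected number of visits to $x$ is
$G_{\ln r}(e,x)<\infty$, so almost surely each site is visited finitely often.

We use the following estimate \cite[Lemma 2.6]{Gou14}. There is $\epsilon_0>0$ such
that the following holds for all large $n$. If $y$ lies on a geodesic from $x$ to
$z$, at distance at least $n$ from both, then the paths from $x$ to $z$ that avoid
the ball $B(y,n)$ contribute at most $2^{-e^{\epsilon_0n}}$ to $G_{\ln R}(x,z)$.

\begin{lemma}\label{lem:outside}
Almost surely there is $m_0$ with the following property. Let $m\ge m_0$, and let
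$x_i,\dots,x_{i'}$ be consecutive positions along a line of descent, all of length
at least $m$.
\begin{enumerate}[(i)]
\item If $|x_i|,|x_{i'}|\le m+\ell+2\delta$, then $|x_i^{-1}x_{i'}|\le\sqrt m$.
\item If $|x_i|=m$, then $(x_i|x_{i'})\ge m-\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,z$ have lengths in $[m,m+\ell+2\delta]$, with $|x^{-1}z|>\sqrt m$. Let
$y$ be a vertex nearest to the middle of a geodesic from $x$ to $z$. Inequality
\eqref{eq:hyp} can be written as
\[
|y|+|x^{-1}z|\le\max\{|x|+|y^{-1}z|,\ |z|+|x^{-1}y|\}+2\delta .
\]
So $|y|\le m-\sqrt m/2+C$. For large $m$ and $n=\lceil\sqrt m/4\rceil$, the ball
$B(y,n)$ therefore lies in $\{w:|w|<m\}$. By the many-to-one formula and the
estimate above, the expected number of violations of (i) at level $m$ is at most
\[
\sum_{x,z}G_{\ln R}(e,x)\,2^{-e^{\epsilon_0n}}\le C^m\,2^{-e^{\epsilon_0\sqrt m/4}} .
\]
This is summable in $m$, and the Borel--Cantelli lemma applies.

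(ii) Put $m_l=m+2\delta l$, and let $l^*$ be the largest $l$ with $m_l\le|x_{i'}|$.
For $l\le l^*$, let $i_l$ be the first time in $[i,i']$ from which the length stays
at least $m_l$ until time $i'$. Then $i_0=i$ and $|x_{i_l}|\le m_l+\ell$. Set
$i_{l^*+1}=i'$. By (i) at level $m_l$,
\[
(x_{i_l}|x_{i_{l+1}})\ge m_l-\tfrac12\sqrt{m_l}\ge m-\tfrac12\sqrt m+\delta l .
\]
Backward induction with \eqref{eq:hyp} gives
$(x_{i_l}|x_{i'})\ge m-\frac12\sqrt m+\delta(l-1)$. Take $l=0$.
\end{proof}

Let $t$ be a ray and $x_n=V(t_n)$. Call $n$ a \emph{ladder time} if
$|x_n|=\min_{i\ge n}|x_i|$. There are infinitely many, since $|x_n|\to\infty$. By
Lemma~\ref{lem:outside}(ii), $(x_n)$ converges to a point $V(t)\in\partial\Gamma$.
Moreover, at each large ladder time, $V(t)$ lies in the shadow
\[
\mathcal O(x_n):=\{\omega\in\partial\Gamma:(x_n|\omega)\ge|x_n|-\sqrt{|x_n|}\}.
\]
The diameter of $\mathcal O(x)$ is at most $Ce^{-\mathsf v(|x|-\sqrt{|x|})}$. This
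yields a covering principle.

\begin{lemma}\label{lem:cover}
Let $d\ge0$ and $\mathcal U\subset\T$ satisfy
$\sum_{w\in\mathcal U}e^{-d|V(w)|}<\infty$. Then the set of points $V(t)$ such that
$t_n\in\mathcal U$ for infinitely many ladder times $n$ has $\dim$ at most $d$.\qed
\end{lemma}

\subsection{Upper bound for $\Lambda_r(\alpha,\beta)$}

\begin{proposition}\label{prop:upper}
Almost surely, $\dim\Lambda_r\le P(\ln r)$, and
$\dim\Lambda_r(\alpha,\beta)\le\min\{h_r(\alpha),D_r(\alpha,\beta)\}$ for all
$[\alpha,\beta]\subset I(r)$.
\end{proposition}

\begin{proof}
\step1 Lemma~\ref{lem:cover} with $\mathcal U=\T$, and \eqref{eq:sum1} with
$s=\ln r$, give $\dim\Lambda_r\le P(\ln r)$. This also gives the bound
$h_r(\alpha)$ when $\alpha=0$.

Let $\alpha>0$ and $d>h_r(\alpha)$. Choose $s$ and $\theta>P(s)$ with
$d>\theta+(\ln r-s)/\alpha$. Let $\mathcal U$ consist of the particles with
$|V(u)|/|u|$ within $\epsilon$ of $\alpha$. For small $\epsilon$, \eqref{eq:sum1}
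gives $\sum_{u\in\mathcal U}e^{-d|V(u)|}<\infty$. Let $t\in E_r(\alpha,\beta)$ and
$x_n=V(t_n)$. For any $n$, a time $n'\ge n$ that attains $\min_{i\ge n}|x_i|$ is a
ladder time, and $|x_{n'}|/n'\le|x_n|/n$. So the lower limit of $|x_n|/n$ along
ladder times is also $\alpha$. Lemma~\ref{lem:cover} gives
$\dim\Lambda_r(\alpha,\beta)\le d$.

\step2 Let $\alpha',\beta',\kappa,\lambda\ge0$ and $\theta$ be rational, and put
$s'=\ln r-\kappa\alpha'$ and $s=s'-\lambda\beta'$. Assume that
\begin{equation}\label{eq:rational}
\theta>P(s)\qquad\text{and}\qquad Q(s,s')+\lambda<0 .
\end{equation}
Consider triples $u\preceq v\preceq w$ on a line of descent with
$|V(u)^{-1}V(w)|\le\sqrt{|V(w)|}$. Give such a triple the weight
\[
\exp\bigl\{-\lambda\beta'|v|-\kappa\alpha'|w|+\lambda|V(u)^{-1}V(v)|-\theta|V(w)|\bigr\}.
\]
Note that $r^{|w|}e^{-\lambda\beta'|v|-\kappa\alpha'|w|}=e^{s|v|+s'(|w|-|v|)}$. So
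the expected total weight is
\[
\sum_{x,y,z:\ |y^{-1}z|\le\sqrt{|z|}}G_s(e,y)\,G_s(y,x)\,G_{s'}(x,z)\,
e^{\lambda|y^{-1}x|-\theta|z|}.
\]
By Harnack's inequality, we may replace $G_s(e,y)$ by $G_s(e,z)$ and $G_{s'}(x,z)$
by $G_{s'}(x,y)$ at a cost $C^{\sqrt{|z|}}$. Given $z$, there are at most
$C^{\sqrt{|z|}}$ choices of $y$. The expectation is therefore at most
\[
\Bigl(\sum_mC^{\sqrt m}e^{-\theta m}H_m(s)\Bigr)\Bigl(\sum_ke^{\lambda k}H_k(s,s')\Bigr)<\infty .
\]
Almost surely, the total weight is finite for all rational parameters satisfying
\eqref{eq:rational}.

\step3 By Step 1 and \eqref{eq:Dh}, we may assume $\beta>0$. Let
$d>D_r(\alpha,\beta)$, and take an admissible pair $(\kappa_0,\lambda_0)$ whose
value in \eqref{eq:D} is less than $d$. Choose rationals $\kappa>\kappa_0$ and
$\lambda>\lambda_0$ close to these numbers. Then choose rationals $\beta'<\beta$
and $\alpha'<\alpha$ (with $\alpha'=0$ if $\alpha=0$) such that
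$\lambda\beta'\ge\lambda_0\beta$ and $\kappa\alpha'\ge\kappa_0\alpha$. Since $P$
and $Q$ are nondecreasing, \eqref{eq:rational} holds for some rational $\theta$
with $\theta+\kappa+\lambda<d$.

Let $t\in E_r(\alpha,\beta)$. There are arbitrarily large $n$ with
$|x_n|\ge\beta'n$. For such $n$, let $m=\min_{i\ge n}|x_i|$, attained at a ladder
time $n'\ge n$. Let $n_0\le n$ be the first time from which the length stays at
least $m$ forever. Then $|x_{n_0}|\le m+\ell$, so Lemma~\ref{lem:outside}(i) gives
$|x_{n_0}^{-1}x_{n'}|\le\sqrt m$. Moreover,
\[
|x_{n_0}^{-1}x_n|\ge\beta'n-m-\ell\qquad\text{and}\qquad m\ge\alpha'n' .
\]
Thus the triple $(t_{n_0},t_n,t_{n'})$ has weight at least $e^{-\lambda\ell-dm}$.
Let $\mathcal U$ be the set of particles $w$ that end a triple of weight at least
$e^{-\lambda\ell-d|V(w)|}$. By Step 2, Lemma~\ref{lem:cover} applies to
$\mathcal U$, and it gives $\dim\Lambda_r(\alpha,\beta)\le d$.
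\end{proof}

\section{Level Sets of BRWs with an Excursion}

\subsection{Templates}
Let $r_b$ be the mean number of children when only the first $b$ children of each
particle are kept, so that $r_b\uparrow r$. A \emph{template} $\vartheta$ consists
of integers $m,n_1,b\ge1$ and $k,n_2,n_3\ge0$ and a rational $\sigma>0$ such that
\begin{equation}\label{eq:template}
AB>e^{\sigma m},\qquad\text{where}\quad
A:=r_b^{n_1}W^+(m,n_1),\quad B:=r_b^{n_2+n_3}W^+(k,n_2,n_3).
\end{equation}
We also allow $k=n_2=n_3=0$ with the convention $B=1$, and call such a template
\emph{straight}. When $r>R$, only straight templates are allowed. By
\eqref{eq:loop}, we always have $B\le1$. Hence $A>e^{\sigma m}$ and $r_b>1$. The
\emph{ratios} of a template are
\[
\rho_1:=\frac m{n_1},\qquad\rho_2:=\frac{m+k}{n_1+n_2},\qquad
\rho_3:=\frac m{n_1+n_2+n_3}.
\]

\begin{lemma}\label{lem:template}
Let $\epsilon>0$.
\begin{enumerate}[(i)]
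\item If $q>0$ and $L^*(q)<\ln r$, there is a straight template with
$m\ge1/\epsilon$, $|\rho_1-q|\le\epsilon$ and $\sigma\ge h_r(q)-\epsilon$.
\item Let $r\le R$, $[\alpha,\beta]\subset I(r)$ and
$h_r(\beta)<d<\min\{h_r(\alpha),D_r(\alpha,\beta)\}$. There is a template with
$m\ge1/\epsilon$, $\sigma>d$, $|\rho_2-\beta|\le\epsilon$ and
$\rho_1,\rho_3\in[\alpha-\epsilon,\beta+\epsilon]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximate $(q,1,-L^*(q))\in\K_1$ by Lemma~\ref{lem:cone}(i), and take $b$
large.

(ii) Here $\alpha<\beta$ and $d>0$. Fix $\beta'\in(\alpha,\beta)$ with
$\beta-\beta'<\epsilon$. For real vectors $(m,n_1,\eta_1)\in\K_1$ and
$(k,n_2,n_3,\eta_2)\in\K_2$, put $T=n_1+n_2+n_3$ and
\[
\Phi_1=\eta_1+\eta_2+T\ln r-dm,\qquad
\Phi_2=m+k-\beta'(n_1+n_2),\qquad
\Phi_3=m-\alpha T .
\]

\step1 We claim that the three forms can be positive together. If not, the image of
$\K_1\times\K_2$ is a convex cone that misses the open positive octant. So there is
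a nonzero $(\tau,\lambda,\kappa)\in[0,\infty)^3$ with
$\tau\Phi_1+\lambda\Phi_2+\kappa\Phi_3\le0$ on $\K_1\times\K_2$. At the pair
$((\beta,1,-L^*(\beta)),0)$, both $\Phi_2$ and $\Phi_3$ are positive. Hence
$\tau>0$, and we may take $\tau=1$. With $s'=\ln r-\kappa\alpha$ and
$s=s'-\lambda\beta'$, the inequality splits into
\[
\eta_1+sn_1\le(d-\kappa-\lambda)m\ \text{ on }\K_1,\qquad
\eta_2+sn_2+s'n_3\le-\lambda k\ \text{ on }\K_2 .
\]
By Lemma~\ref{lem:cone}(ii), $P(s)+\kappa+\lambda\le d$ and $Q(s,s')+\lambda\le0$.
If $\lambda>0$, then $(\kappa,\lambda\beta'/\beta)$ is admissible, so
$D_r(\alpha,\beta)\le d$. If $\lambda=0$, then
$h_r(\alpha)\le P(\ln r-\kappa\alpha)+\kappa\le d$. Both are contradictions.

\step2 Take vectors at which all three forms are positive. Then $m>0$ and
$n_1\ge m/\ell>0$. Their ratios satisfy $\rho_2>\beta'$ and
$\alpha<\rho_3\le\rho_1$. By \eqref{eq:loop},
\begin{equation}\label{eq:cost}
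\eta_2+(n_2+n_3)\ln r\le0 .
\end{equation}
Lemma~\ref{lem:cone}(iii) now gives $mh_r(\rho_1)\ge\eta_1+n_1\ln r>dm$. The set
$\{h_r>d\}$ is an interval that contains $\alpha$ and not $\beta$, so
$\rho_1<\beta$. If $\rho_2>\beta$, multiply the second vector by a factor in
$(0,1)$ to make $\rho_2=\beta$. By \eqref{eq:cost}, this does not decrease
$\Phi_1$, and it does not decrease $\Phi_3$. We thus have $\Phi_1>0$,
$\rho_2\in(\beta',\beta]$ and $\rho_1,\rho_3\in(\alpha,\beta)$. Approximate both
vectors at a common large scale by Lemma~\ref{lem:cone}(i), and take $b$ large.
\end{proof}

\subsection{Truncated particle counts}
Fix a template $\vartheta$ and an integer $K\ge1$, and let $T=K(n_1+n_2+n_3)$. A
particle of generation $T$ is a \emph{$(\vartheta,K)$-particle} if it belongs to
the tree truncated at $b$ children and its trajectory has three consecutive phases:
\begin{itemize}
\item $K$ \emph{forward} pieces of duration $n_1$, whose increments lie in
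$\Gamma^+$ and have length $m$;
\item $K$ pieces of duration $n_2$, whose increments $y_1,\dots,y_K$ lie in
$\Gamma^+$ and have length $k$;
\item $K$ pieces of duration $n_3$, whose increments are $y_K^{-1},\dots,y_1^{-1}$.
\end{itemize}
The last two phases are absent for a straight template. The expected number of
$(\vartheta,K)$-particles is $(AB)^K$. For $0\le l\le K$, let
$\xi_l(u):=V(u_{ln_1})$ if $r\le R$, and $\xi_l(u):=u_{ln_1}$ if $r>R$.

\begin{lemma}\label{lem:spread}
For each template there is $c_\vartheta\in(0,1)$ with the following property. Let
$\pi\in(0,1]$, and mark the particles of generation $T$ independently with
probability at least $\pi$, independently of the first $T$ generations. For all
$K\ge K_0(\vartheta,\pi)$, with probability at least $c_\vartheta$ there is a
nonempty set $U$ of marked $(\vartheta,K)$-particles such that
\begin{equation}\label{eq:spread}
\#\{u\in U:\xi_l(u)=\xi\}\le c_\vartheta^{-1}e^{-\sigma ml}\,\#U
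\qquad\text{for all $\xi$ and all }0\le l\le K .
\end{equation}
\end{lemma}

It is essential that $c_\vartheta$ depends on neither $\pi$ nor $K$.

\begin{proof}
By monotonicity, we may assume that the marking probability is $\pi$. Let $U_0$ be
the set of marked $(\vartheta,K)$-particles, and let $M:=\E\,\#U_0=\pi(AB)^K$. Let
$\Pi_l$ be the number of pairs $(u,v)\in U_0^2$ with $\xi_l(u)=\xi_l(v)$. Constants
in this proof depend only on $\vartheta$.

\step1 Let $i<T$. In the truncated tree, the expected number of ordered pairs of
generation $T$ whose last common ancestor is in generation $i$ is at most
$b^2r_b^{2T-i}$. Their trajectories share the first $i$ steps and are independent
afterwards. Condition on the trajectory of $u$, and suppose that it has the
prescribed form. Consider the conditional probability that the trajectory of $v$
has this form and $\xi_l(v)=\xi_l(u)$. Let $\Theta_i$ be $r_b^{T-i}$ times the
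largest value of this probability. Then
\[
\E\,\Pi_l\le M+b^2\pi^2(AB)^K\sum_{i<T}\Theta_i .
\]
There are three cases.
\begin{itemize}
\item Let $i\le ln_1$. If $r\le R$, then $v$ must be at a given site at time
$ln_1$, which has probability at most $R^{-(ln_1-i)}\le r_b^{-(ln_1-i)}$. If $r>R$,
only $i=ln_1$ contributes. In both cases $\Theta_i\le A^{K-l}B^K$.
\item Let $(l'-1)n_1<i\le l'n_1$ with $l<l'\le K$. Ignoring the constraint on the
current piece gives $\Theta_i\le r_b^{n_1}A^{K-l'}B^K$.
\item Let $i>Kn_1$, which forces $r\le R$. At time $T$, the trajectory of $v$ must
be back at its position of time $Kn_1$. So $\Theta_i\le(r_b/R)^{T-i}\le1$.
\end{itemize}
Since $A>1$, it follows that
\[
M^{-2}\,\E\,\Pi_l\le C(l+1)A^{-l}+CK\pi^{-1}(AB)^{-K}.
\]
Put $\mathcal E:=\sum_{l=0}^Ke^{\sigma ml}\Pi_l$. By \eqref{eq:template}, there is
$C_1=C_1(\vartheta)\ge1$ such that $\E\,\mathcal E\le C_1M^2$ for all
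$K\ge K_0(\vartheta,\pi)$.

\step2 Since $(\#U_0)^2=\Pi_0\le\mathcal E$, the Paley--Zygmund inequality gives
$\P(\#U_0\ge M/2)\ge1/(4C_1)$. Markov's inequality gives
$\P(\mathcal E>8C_1^2M^2)\le1/(8C_1)$. So with probability at least $1/(8C_1)$, the
set $U_0$ is nonempty and $\mathcal E\le32C_1^2(\#U_0)^2$. On this event, at least
half of the particles $u\in U_0$ satisfy
\[
\sum_{l=0}^Ke^{\sigma ml}\,\#\{v\in U_0:\xi_l(v)=\xi_l(u)\}\le64C_1^2\,\#U_0 .
\]
They form a set $U$ that satisfies \eqref{eq:spread} with
$c_\vartheta=1/(128C_1^2)$.
\end{proof}

A nonempty set of $(\vartheta,K)$-particles that satisfies \eqref{eq:spread} will
be called \emph{$(\vartheta,K)$-spread}.

\section{Proof of the Lower Bound}

\subsection{Fecund particles}
Enumerate all templates as $\vartheta_1,\vartheta_2,\dots$. Let $\pi_j^0$ be the
probability that at least $j$ particles of generation $2j$ are at $e$. It is
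positive, because $r>1$ and a step can be followed by its inverse. Put
$\pi_j:=\pi_j^0\prod_{i\le j}c_{\vartheta_i}$. Let $\Xi_j$ be the maximum of $j$
and of the numbers $m,n_1,k,n_2,n_3,1/c_\vartheta$ over
$\vartheta\in\{\vartheta_1,\dots,\vartheta_j\}$. Choose integers $K_j$ successively
so that $K_j\ge K_0(\vartheta_i,\pi_{j+1})$ for all $i\le j$, and
\begin{equation}\label{eq:K}
K_j\ge j\,\Xi_{j+1}(1+K_1+\dots+K_{j-1}).
\end{equation}

Declare every particle to be $(J,J)$-fecund. For $j<J$, call $v$
\emph{$(j,J)$-fecund} if the following holds for each $i\le j$: there is a
descendant $v'$ of $v$, born $2j$ generations later at the site $V(v)$, such that
the BRW issued from $v'$ contains a $(\vartheta_i,K_j)$-spread set of
$(j+1,J)$-fecund particles.

Fecundity depends only on the BRW issued from the particle, translated to start at
$e$. So within a generation it defines independent marks, as in
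Lemma~\ref{lem:spread}. Use a different $v'$ for each $i\le j$. Backward induction
on $j$ then shows that a particle is $(j,J)$-fecund with probability at least
$\pi_j$.

These events decrease in $J$. Call $v$ \emph{$j$-fecund} if it is $(j,J)$-fecund
for all $J\ge j$. This has probability at least $\pi_j$. There are only finitely
many choices of $v'$ and of the spread set. Hence a $j$-fecund particle has, for
each $i\le j$, a descendant $v'$ as above with a $(\vartheta_i,K_j)$-spread set of
$(j+1)$-fecund particles.

On survival the generation sizes tend to infinity, so almost surely some particle
is $1$-fecund. The rest of the argument is deterministic, and therefore applies to
all $(\alpha,\beta)$ at once. Re-rooting does not change speeds, and left
translations are bi-Lipschitz on $\partial\Gamma$. We may thus assume that the root
is $1$-fecund.

\subsection{Lower bound in Theorem~\ref{thm:main}}
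Let $r\le R$ and $[\alpha,\beta]\subset I(r)$, and put
$\Delta:=\min\{h_r(\alpha),D_r(\alpha,\beta)\}$.

\step1 We choose templates $\vartheta^{(j)}\in\{\vartheta_1,\dots,\vartheta_j\}$
such that $\liminf_j\sigma^{(j)}\ge\Delta$ and
\begin{equation}\label{eq:choice}
m^{(j)}\to\infty,\qquad\liminf_{j\to\infty}\min_i\rho_i^{(j)}=\alpha,\qquad
\limsup_{j\to\infty}\max_i\rho_i^{(j)}=\beta .
\end{equation}
To do so, let $\epsilon\to0$ in Lemma~\ref{lem:template} and alternate between two
kinds of templates. The first kind comes from part (i) with $q\to\alpha$, using
\eqref{eq:dense} and the continuity of $h_r$. If $h_r(\beta)\ge\Delta$, the second
kind comes from part (i) with $q\to\beta$. Otherwise it comes from part (ii) with
$d\uparrow\Delta$. Finally, start with $\vartheta_1$ and repeat each term until the
next one belongs to $\{\vartheta_1,\dots,\vartheta_j\}$.

Now build a random ray. In stage $j$, pass from the current $j$-fecund particle to
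its descendant $v'$, and then to a uniformly chosen member of the
$(\vartheta^{(j)},K_j)$-spread set. This defines a probability measure $\nu$ on a
nonempty compact set $\mathcal R\subset\partial\T$. Let $T_j$ be the generation at
which stage $j$ ends, and let $M_j:=\sum_{i\le j}K_im^{(i)}$. By \eqref{eq:K},
\begin{equation}\label{eq:dominate}
T_{j-1}+M_{j-1}+\Xi_{j+1}=o(K_j).
\end{equation}

\step2 We show that $\mathcal R\subset E_r(\alpha,\beta)$. Let $\phi$ be the
continuous, piecewise affine function that equals $M_{j-1}$ on
$[T_{j-1},T_{j-1}+2j]$ and takes the values
\[
M_j,\qquad M_j+K_jk^{(j)},\qquad M_j
\]
at the ends of the three phases of stage $j$.

Let $t\in\mathcal R$. At a time $n$ that ends a piece, $V(t_n)$ is a product of
elements of $\Gamma^+$ whose lengths add up to $\phi(n)$. The factors are the
forward increments so far, followed by at most $K_j$ increments of the current
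excursion. Since $m^{(j)}\to\infty$, the number of factors is $o(\phi(n))$. Within
a piece, and during the first $2j$ steps of stage $j$, both $|V(t_n)|$ and
$\phi(n)$ vary by $O(\Xi_j)=o(M_{j-1})$. Lemma~\ref{lem:semigroup}(i) therefore
gives $|V(t_n)|=(1+o(1))\phi(n)$.

The ratio $\phi(n)/n$ is monotone on each interval where $\phi$ is affine. By
\eqref{eq:dominate}, its values at the successive breakpoints of stage $j$ are
$\rho_3^{(j-1)},\rho_1^{(j)},\rho_2^{(j)},\rho_3^{(j)}$, up to factors $1+o(1)$. So
\eqref{eq:choice} gives $t\in E_r(\alpha,\beta)$. In particular,
$\Lambda_r(\alpha,\beta)$ is nonempty.

\step3 Let $0<d<\Delta$; if there is no such $d$, we are done. Suppose that $x$ is
the position of $t\in\mathcal R$ at the end of a forward piece. The ends of later
forward pieces lie in $x\Gamma^+$, so $(x|V(t))\ge|x|-c_0$. In particular, $V$ is
continuous on $\mathcal R$.

Fix $\omega\in\partial\Gamma$ and a large $N$. Choose $j$ and $0\le l<K_j$ with
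\[
M_{j-1}+lm^{(j)}\le N<M_{j-1}+(l+1)m^{(j)} .
\]
Let $x'$ be the position of $t$ at time $T_{j-1}$. It is also the position at the
end of the forward phase of stage $j-1$. Let $x''$ be the position after $l$
forward pieces of stage $j$. Both have length at most $N$. If
$(V(t)|\omega)\ge N$, then by \eqref{eq:hyp} both satisfy
$(x|\omega)\ge|x|-c_0-\delta$. By \eqref{eq:few}, this leaves at most $CN$ possible
values for each.

Apply \eqref{eq:spread} in stage $j-1$ and in stage $j$, conditionally on the
earlier stages. For large $j$ we have $\sigma^{(j-1)},\sigma^{(j)}>d$, so
\[
\nu\{t:(V(t)|\omega)\ge N\}\le CN^2\,\Xi_j^2\,
\exp\bigl\{-d\bigl(K_{j-1}m^{(j-1)}+lm^{(j)}\bigr)\bigr\}=e^{-dN+o(N)} .
\]
The last equality uses \eqref{eq:dominate} and $K_{j-1}\le N$, and it is uniform in
$\omega$. The mass distribution principle, applied to the image of $\nu$, gives
$\dim\Lambda_r(\alpha,\beta)\ge d$.

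Together with \S\ref{sec:upE} and Proposition~\ref{prop:upper}, this proves
Theorem~\ref{thm:main}. Theorem~\ref{thm:regular} follows from
Theorem~\ref{thm:main}, \eqref{eq:Dh}, and Propositions~\ref{prop:speed}
and~\ref{prop:upper}.\qed

\subsection{Lower bound in Theorem~\ref{thm:tree}}
Let $r>1$, $[\alpha,\beta]\subset I(r)$ and
$\Delta':=\ln r-\max\{L^*(\alpha),L^*(\beta)\}$. Use only straight templates, with
$q\to\alpha$ and $q\to\beta$ alternately, and with $\epsilon$ small in terms of
$q$. Since $qh_r(q)=\ln r-L^*(q)$, we can arrange \eqref{eq:choice} together with
$\liminf_j\sigma^{(j)}m^{(j)}/n_1^{(j)}\ge\Delta'$. Step 2 above is unchanged and
gives $\mathcal R\subset E_r(\alpha,\beta)$.

Let $0<d<\Delta'$ and $T_{j-1}\le n<T_j$, and let $l$ be the number of forward
pieces of stage $j$ completed by time $n$. In both regimes, $\xi_l(u)$ is a
function of $u_{ln_1}$. So by \eqref{eq:spread} and \eqref{eq:dominate}, each
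cylinder of generation $n$ has $\nu$-mass at most
\[
\Xi_j^2\exp\bigl\{-d\bigl(K_{j-1}n_1^{(j-1)}+ln_1^{(j)}\bigr)\bigr\}=e^{-dn+o(n)} .
\]
Hence $\dim_{\mathrm H}E_r(\alpha,\beta)\ge d$.\qed

\section{The Pressure Comparison Condition}

In the setting of Theorem~\ref{thm:free}, let $a$ range over the generators and
their inverses. Put $F_a(s):=G_s(e,a)/G_s(e,e)$ and $\psi_a:=\ln F_a$. The ratio
$G_s(e,x)/G_s(e,e)$ is the product of the $F_a(s)$ over the letters of $x$. Hence
\[
P(s)=\varrho(\psi(s)),\qquad Q(s,s')=\varrho(\psi(s)+\psi(s')),
\]
where $\varrho(z)$ is the solution of $\sum_ae^{z_a}/(e^{\varrho}+e^{z_a})=1$; see
\cite[\S2.7]{LMW}. The function $\varrho$ is convex, and its gradient is the
probability vector proportional to $e^{z_a}/(e^\varrho+e^{z_a})^2$.

By \cite[Propositions 1 and 2]{Lal91}, $\psi_a<0$ and $\psi_a''>0$, and $\psi_a'$
increases from $1$ to $\infty$ on $(-\infty,\ln R)$. By \cite[Proposition 3]{HL00},
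\begin{equation}\label{eq:HL}
\sum_a\frac{F_a^2}{1+F_a^2}=1\quad\text{at }s=\ln R,\qquad\text{that is,}\quad
Q(\ln R,\ln R)=0 .
\end{equation}
It follows that $P$ and $Q(\cdot,s')$ are strictly convex, with derivatives that
increase from $1$ to $\infty$. Also $Q(s,s')<P(s)$, and $Q(s,s')<0$ unless
$s=s'=\ln R$.

\subsection{Proof of Theorem~\ref{thm:free}(i)}\label{sec:PC}
For $\beta\in(0,1)$, the function $\Phi(s):=P(s)+(\ln r-s)/\beta$ attains its
minimum $h_r(\beta)$ only at the point $s_\beta$ where $P'(s_\beta)=1/\beta$. Put
$\lambda_\beta:=(\ln r-s_\beta)/\beta$. The quantity minimized in \eqref{eq:D} is
\begin{equation}\label{eq:objective}
P(s)+\kappa+\lambda=\Phi(s)+\kappa(1-\alpha/\beta).
\end{equation}

\smallskip\noindent\underline{Sufficiency.}
Assume $\Psi_r\le0$. By \eqref{eq:Dh}, we need only show that
$D_r(\alpha,\beta)\le h_r(\beta)$ when $h_r(\beta)<h_r(\alpha)$. Let $\beta<1$.
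Then $s_\beta<\ln r$, since otherwise \eqref{eq:h} would give
$h_r(\alpha)\le\Phi(s_\beta)=h_r(\beta)$. The strictly convex function
$\lambda\mapsto Q(\ln r-\lambda\beta,\ln r)+\lambda$ is nonpositive at $0$. At
$\lambda_\beta$ it equals $\Psi_r(s_\beta)\le0$. So $(0,\lambda)$ is admissible for
$0<\lambda<\lambda_\beta$, and letting $\lambda\uparrow\lambda_\beta$ gives
$D_r(\alpha,\beta)\le h_r(\beta)$. The case $\beta=1$ follows, because $D_r$ is
nonincreasing in $\beta$ and $h_r$ is continuous.

\smallskip\noindent\underline{Necessity.}
Assume $\Psi_r(s_0)>0$ for some $s_0<\ln r$. Put $\beta=1/P'(s_0)$, so that
$s_\beta=s_0$, and put $\alpha=\alpha(r)<\beta$. We have
\[
h_r(\beta)=P(s_0)-Q(s_0,\ln r)+\Psi_r(s_0)>0,
\]
so $[\alpha,\beta]\subset I(r)$. Suppose that $D_r(\alpha,\beta)=h_r(\beta)$. By
\eqref{eq:objective}, a minimizing sequence then has $\kappa\to0$, $s\to s_0$ and
$\lambda\to\lambda_\beta$. Admissibility gives $\Psi_r(s_0)\le0$ in the limit, a
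contradiction.

On the other hand, $(0,\lambda)$ is admissible for small $\lambda>0$. For $r<R$
this holds because $Q(\ln r,\ln r)<0$, and for $r=R$ because
$\partial_sQ(s,\ln R)\to\infty$ as $s\uparrow\ln R$. The value of this pair is
$\Phi(\ln r-\lambda\beta)<\Phi(\ln r)=h_r(\alpha)$. Thus
\begin{equation}\label{eq:strict}
0<h_r(\beta)<D_r(\alpha,\beta)<h_r(\alpha).
\end{equation}
By Theorem~\ref{thm:main}, both inequalities in \eqref{eq:LMW} are strict.

Finally, $\Psi_r\le\Psi_R$ on $(-\infty,\ln r)$, which gives the statement about
(PC).\qed

\subsection{Proof of Theorem~\ref{thm:free}(ii)}
By \eqref{eq:strict} and continuity in $r$, it suffices to find $s<\ln R$ with
$\Psi_R(s)>0$.

\step1 We use the classical parameter $\tau:=s+\ln G_s(e,e)$; see \cite[\S9]{W00}.
Conditioning on the first step gives
\begin{equation}\label{eq:tau}
F_a=\mu(a)e^\tau(1-F_a^2),\qquad e^{-s}=e^{-\tau}+\mu(e)+\sum_a\mu(a)F_a .
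\end{equation}
So $F_a$ and $s$ are analytic functions of $\tau$, with
\[
\frac{\mathrm d\psi_a}{\mathrm d\tau}=\gamma_a:=\frac{1-F_a^2}{1+F_a^2},\qquad
\frac{\mathrm ds}{\mathrm d\tau}=e^{s-\tau}\Bigl(1-\sum_a\frac{F_a^2}{1+F_a^2}\Bigr).
\]
Let $\tau_*$ be the value of $\tau$ at $s=\ln R$. By \eqref{eq:HL},
$\mathrm ds/\mathrm d\tau$ has a simple zero at $\tau_*$. Hence
$(\ln R-s)\,\mathrm d\tau/\mathrm ds\sim(\tau_*-\tau)/2$ as $s\uparrow\ln R$. From
now on, $F_a$ and $\gamma_a$ denote the values at $s=\ln R$. Put
$w=\nabla\varrho(\psi(\ln R))$ and $\hat w=\nabla\varrho(2\psi(\ln R))$. Then
\begin{equation}\label{eq:limit}
\lim_{s\uparrow\ln R}\frac{\Psi_R(s)}{\tau_*-\tau}
=\tfrac12\langle w,\gamma\rangle-\langle\hat w,\gamma\rangle .
\end{equation}

\step2 In rank two, index these quantities by $i=1,2$, and let $w_i,\hat w_i$ be
the total weights of $a_i^{\pm1}$. Identity \eqref{eq:HL} becomes
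$\gamma_1+\gamma_2=1$, so $\gamma_1=2F_2^2/(1+F_2^2)\le2F_2^2$. Since $\hat w_i$ is
proportional to $1-\gamma_i^2$,
\[
\langle\hat w,\gamma\rangle=\frac{3\gamma_1\gamma_2}{1+2\gamma_1\gamma_2}\le6F_2^2\gamma_2 .
\]
By \eqref{eq:tau}, $F_2<F_1<1$. The formula for $\nabla\varrho$ then gives
$w_2/w_1\ge F_2$, so $\langle w,\gamma\rangle\ge\gamma_2F_2/(1+F_2)$. The limit
\eqref{eq:limit} is therefore positive when $12F_2(1+F_2)<1$, and in particular
when $F_2\le1/13$. Finally, \eqref{eq:tau} gives
\[
\frac{\mu(a_2)}{\mu(a_1)}=\frac{F_2}{1-F_2^2}\cdot\frac{\gamma_1(1+F_1^2)}{F_1}
\ge2\gamma_1\frac{F_2}{1-F_2^2}\ge4F_2^3 .
\]
If this ratio is at most $1/550$, then $F_2^3\le1/2200<13^{-3}$.\qed

\subsection{Proof of Theorem~\ref{thm:example}}
Let $\mu_0$ be a non-lazy measure on the free group $\mathbb F$ of rank two, as in
Theorem~\ref{thm:free}(ii). Fix $r<R(\mu_0)$ and $\alpha,\beta$ as in the proof of
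\eqref{eq:strict}.

\step1 Let $\mathbb A=\{\pm1\}^4$, with coordinate characters
$\chi_0,\dots,\chi_3$, and put $\chi=\chi_1+\chi_2$. Let
$\mu_{\mathbb A}=\frac1{16}(1-\chi_0)(1+\frac12\chi)$. This is a probability
measure, and
\[
\mu_{\mathbb A}^{*n}=\tfrac1{16}\bigl(1+(-1)^n\chi_0\bigr)\bigl(1+2^{-n}\chi\bigr)
\qquad\text{for }n\ge1 .
\]
In particular, its support generates $\mathbb A$. On $\Gamma=\mathbb F*\mathbb A$,
take $\mu=(1-\epsilon)\mu_0+\epsilon\mu_{\mathbb A}$.

In $\ker\chi_0\setminus\{e\}$, choose $g_1\ne g_1'$ with $\chi(g_1)=\chi(g_1')=0$,
and $g_2,g_2'$ with $\chi(g_2)=2$ and $\chi(g_2')=-2$. For $i=1,2$, let
\[
S_i:=\{a_1^{\pm1},a_2^{\pm1}\}\cup\bigl(\mathbb A\setminus\{e,g_i,g_i'\}\bigr).
\]
Each $S_i$ contains the support of $\mu$, and $g_i,g_i'$ have $S_i$-length $2$.

\step2 Put $F_x(s):=G_s(e,x)/G_s(e,e)$. Every prefix of a normal form is a cut
point for the walk, so $F_x$ is multiplicative over letters $a$ and syllables
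$g\in\mathbb A\setminus\{e\}$. In a normal form, the only forbidden neighbors are
$aa^{-1}$ and two syllables from $\mathbb A$. Solving for the Perron eigenvector of
the resulting transfer matrix shows that $P(s)$ and $Q(s,s')$ are the solutions
$\theta$ of
\begin{equation}\label{eq:freeprod}
\sum_a\frac{w(a)}{e^\theta+w(a)}+\frac{Y(\theta)}{1+Y(\theta)}=1,\qquad
Y(\theta):=\sum_{g\in\mathbb A\setminus\{e\}}w(g)e^{-\theta|g|} .
\end{equation}
Here $w(x)=F_x(s)$ for $P$, and $w(x)=F_x(s)F_x(s')$ for $Q$. The left side is
strictly decreasing in $\theta$.

Decompose a path from $e$ to $g\in\mathbb A$ at its $\mu_{\mathbb A}$-steps taken
from sites of $\mathbb A$. This gives
$G_s(e,g)=c\sum_n\zeta^n\mu_{\mathbb A}^{*n}(g)$ for some $c,\zeta>0$ that depend
only on $s$. So on $\ker\chi_0\setminus\{e\}$ we have $F_g(s)=b_s+c_s\chi(g)$, with
$c_s>0$. The word length enters \eqref{eq:freeprod} only through the term
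\[
(e^{-2\theta}-e^{-\theta})\bigl(w(g_i)+w(g_i')\bigr)
\]
of $Y(\theta)$. For $P$, the sum of the two weights is $2b_s$ for both $i$. For
$Q$, it is $2b_sb_{s'}$ when $i=1$, and $2b_sb_{s'}+8c_sc_{s'}$ when $i=2$. Hence
the two word lengths give the same $P$, and so the same $L^*$. Moreover
$Q^{(1)}<Q^{(2)}$ wherever $Q^{(1)}<0$.

\step3 As $\epsilon\to0$, the Markov operator of $\mu$ converges in norm to that of
$\mu_0$. So $R(\mu)\to R(\mu_0)$, and the Green functions converge for
$s<\ln R(\mu_0)$. By \eqref{eq:freeprod} and convexity, $P$ and $Q^{(i)}$ converge
locally uniformly in this range to the pressures of $\mu_0$.

For $\mu_0$, the infima that define $h_r(\alpha)$ and $h_r(\beta)$ are attained at
unique points of this range. So $h_r(\alpha)$ and $h_r(\beta)$ converge. An
admissible pair for $\mu_0$ remains admissible for small $\epsilon$. Also
$D_r^{(i)}(\alpha,\beta)-h_r(\beta)$ cannot tend to $0$ along a subsequence, by the
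limiting argument of \S\ref{sec:PC}. We can thus fix $\epsilon$ so small that
$r<R(\mu)$, that \eqref{eq:strict} holds for both word lengths, that
$Q^{(1)}(\ln r,\ln r)<0$, and that $\Phi$ attains its minimum at a point below
$\ln r$.

By \eqref{eq:objective}, a minimizing sequence for $D_r^{(2)}(\alpha,\beta)$ is
bounded. At a limit point, $Q^{(1)}(s,s')+\lambda<Q^{(2)}(s,s')+\lambda\le0$. So a
neighborhood of this point in $[0,\infty)^2$ is admissible for $S_1$. The function
\eqref{eq:objective} is convex in $(\kappa,\lambda)$, and it takes the smaller value
$h_r(\beta)$ somewhere in $[0,\infty)^2$. Moving slightly in that direction gives
\[
D_r^{(1)}(\alpha,\beta)<D_r^{(2)}(\alpha,\beta)<h_r(\alpha).
\]
Theorem~\ref{thm:main} completes the proof.\qed

\section{More questions}
The following cases are not covered here.
\begin{enumerate}[(i)]
\item What are the dimensions when $\mu$ is not symmetric? Our proof uses symmetry
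through the bound $p_n(x,y)\le R^{-n}$, which keeps particles at distinct sites,
and through Gou\"ezel's estimates.
\item Does Theorem~\ref{thm:main} extend to steps with superexponential tails, as
in \cite{SWX23}, or to relatively hyperbolic groups, as in \cite{DWY}?
\item Question 3 of \cite{LMW} is posed for arbitrary rooted graphs. For which
graphs beyond hyperbolic groups does Theorem~\ref{thm:tree} hold?
\end{enumerate}

\begin{thebibliography}{CGM12}

\bibitem[AB14]{AB14} N. Attia and J. Barral, Hausdorff and packing spectra, large
deviations, and free energy for branching random walks in $\mathbb R^d$,
\emph{Comm. Math. Phys.} 331 (2014), 139--187.

\bibitem[BP94]{BP94} I. Benjamini and Y. Peres, Markov chains indexed by trees,
\emph{Ann. Probab.} 22 (1994), 219--243.

\bibitem[BMSS]{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, Large
deviations for random walks on Gromov-hyperbolic spaces, arXiv:2008.02709.

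\bibitem[CGM12]{CGM12} E. Candellero, L. A. Gilch and S. M\"uller, Branching random
walks on free products of groups, \emph{Proc. Lond. Math. Soc.} 104 (2012),
1085--1120.

\bibitem[DWY]{DWY} M. Dussaule, L. Wang and W. Yang, Branching random walks on
relatively hyperbolic groups, arXiv:2211.07213.

\bibitem[GM06]{GM06} N. Gantert and S. M\"uller, The critical branching Markov
chain is transient, \emph{Markov Process. Related Fields} 12 (2006), 805--814.

\bibitem[Gel]{Gel} D. Geldbach, Hyperbolic branching Brownian motion: the empirical
limit measure, arXiv:2509.06730.

\bibitem[GH90]{GH90} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[Gou14]{Gou14} S. Gou\"ezel, Local limit theorem for symmetric random walks
in Gromov-hyperbolic groups, \emph{J. Amer. Math. Soc.} 27 (2014), 893--928;
arXiv:1209.3217.

\bibitem[HL00]{HL00} I. Hueter and S. P. Lalley, Anisotropic branching random walks
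on homogeneous trees, \emph{Probab. Theory Related Fields} 116 (2000), 57--88.

\bibitem[KKKS]{KKKS} R. Kaiser, M. Kl\"otzer, K. Kolesko and E. Sava-Huss, Maximal
and minimal displacement of supercritical branching random walks on free products
of groups, arXiv:2603.13025.

\bibitem[LMW]{LMW} S. Lai, H. Ma and L. Wang, Multifractal spectrum of branching
random walks on free groups, arXiv:2409.01346.

\bibitem[Lal91]{Lal91} S. P. Lalley, Saddle-point approximations and space-time
Martin boundary for nearest-neighbor random walk on a homogeneous tree,
\emph{J. Theoret. Probab.} 4 (1991), 701--723.

\bibitem[Lal93]{Lal93} S. P. Lalley, Finite range random walk on free groups and
homogeneous trees, \emph{Ann. Probab.} 21 (1993), 2087--2130.

\bibitem[SWX23]{SWX23} V. Sidoravicius, L. Wang and K. Xiang, Limit set of
branching random walks on hyperbolic groups, \emph{Comm. Pure Appl. Math.} 76
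(2023); arXiv:2007.13267.

\bibitem[W00]{W00} W. Woess, \emph{Random walks on infinite graphs and groups},
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
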